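\documentclass{amsart}

\usepackage{amsmath, amssymb, enumerate, fullpage, hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Spr}{Spr}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
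\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{remark}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Centres of Yoneda algebras and the cohomology of Springer fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Braden, Licata, Proudfoot and Webster conjectured that the cohomology ring of a conical symplectic resolution is the centre of the Yoneda algebra of its category $\cO$, whenever this category is indecomposable. We show that Slodowy varieties give counterexamples in every Lie type other than $A$. For these varieties we determine exactly when the comparison map is injective, and we prove that it is bijective under an explicit condition on the Weyl group.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

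Let $\fg$ be a complex simple Lie algebra with Cartan subalgebra $\fh$, Weyl group $W$ and flag variety $\cB$. Fix a standard parabolic subalgebra $\fp$ with Levi factor $\fl$, and let $W_L$ be the Weyl group of $\fl$. Let $(e,h,f)$ be a principal $\mathfrak{sl}_2$-triple of $\fl$. We write $\bO\subset\fg$ for the adjoint orbit of $e$, and $d$ for the dimension of the Springer fibre $\cB_e$. The \emph{Slodowy variety} $X$ is the preimage of $e+\fg^f$ under the Springer map $T^*\cB\to\fg$. It is a conical symplectic resolution of dimension $2d$, and it retracts onto $\cB_e$. We take cohomology with complex coefficients, and set
\[
H=H^\bullet(X)=H^\bullet(\cB_e).
\]

A generic one-parameter subgroup of the centre of the Levi subgroup acts on $X$ with finitely many fixed points. We quantize $X$ by Hamiltonian reduction from the untwisted differential operators on $\cB$. To these data, Braden, Licata, Proudfoot and Webster \cite{blpw} attach a geometric category $\cO$, denoted $\cO_X$. Let $\Lambda$ be the direct sum of its simple objects, let $E=\Ext^\bullet(\Lambda,\Lambda)$ be its Yoneda algebra, and let $Z$ be the centre of $E$. Cup product defines a homomorphism of graded algebras
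\[
\gamma\colon H\to Z.
\]
The same construction applies to every quantized conical symplectic resolution that has a compatible Hamiltonian $\C^*$-action with finitely many fixed points. The following conjecture was made in that generality.

\begin{conjecture*}[{\cite[Conjecture 5.23]{blpw}}]
If the geometric category $\cO$ is indecomposable, then $\gamma$ is an isomorphism.
\end{conjecture*}

In our setting $\cO_X$ is always indecomposable, and $Z$ is the centre of the principal block $\cO_0^{\fp}$ of parabolic category $\cO$. We recall both facts in Section~\ref{sec:setup}.

\subsection{Main results}
We order nilpotent orbits by inclusion of closures. An irreducible representation $\chi$ of $W$ determines two orbits. The first is the orbit $\Spr(\chi)$ given by the Springer correspondence, normalized so that the trivial representation gives the regular orbit. The second is the special orbit $\spe(\chi)=\Spr(\chi_0)$, where $\chi_0$ is the special representation in the Lusztig family of $\chi$. Consider the following conditions.

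\begin{condition}
\label{cond:top}
Every irreducible $\chi$ with $\Spr(\chi)=\bO$ satisfies $\spe(\chi)=\bO$.
\end{condition}

\begin{condition}
\label{cond:relations}
No irreducible constituent $\chi$ of $\fh\otimes\Ind_{W_L}^W\C$ satisfies $\Spr(\chi)<\bO<\spe(\chi)$.
\end{condition}

Note that Condition~\ref{cond:top} forces $\bO$ to be special.

\begin{theorem}
\label{thm:injective}
The map $\gamma$ is injective if and only if Condition~\ref{cond:top} holds. If the condition fails, then $\dim Z^{2d}<\dim H^{2d}$.
\end{theorem}

\begin{theorem}
\label{thm:bijective}
If Conditions~\ref{cond:top} and~\ref{cond:relations} hold, then $\gamma$ is an isomorphism. In particular, the centre of $\cO_0^{\fp}$ is then isomorphic to the ring $H^\bullet(\cB_e)$.
\end{theorem}

\begin{corollary}
\label{cor:types}
\mbox{}
\begin{enumerate}[(i)]
\item The conjecture is false. If $\fg$ is not of type $A$, then it fails for some choice of $\fl$.
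\item If $\fg$ is of type $A$, $G_2$ or $E_6$, then $\gamma$ is an isomorphism if and only if $\bO$ is special.
\end{enumerate}
\end{corollary}

Example~\ref{ex:symplectic} gives fourfolds for which $\gamma$ is neither injective nor surjective, and for which $H$ and $Z$ are not even isomorphic as ungraded rings. We do not know whether Condition~\ref{cond:relations} can be omitted from Theorem~\ref{thm:bijective}.

\begin{remark}
For $e=0$ the isomorphism $H\cong Z$ follows from \cite{soergel} or \cite{ginsburg}. In type $A$, the description of the centre of $\cO_0^{\fp}$ was conjectured by Khovanov \cite{khovanov} and proved by Brundan \cite{brundan} and Stroppel \cite{stroppel}. Ehrig and Stroppel \cite{ehrig-stroppel} treat two-row Springer fibres in type $D$. The conjecture is also known for hypertoric varieties \cite{hypertoric}. The related conjecture of Hikita and Nakajima is known to need modification for Slodowy varieties outside type $A$ \cite{hkm}. Our proof of Theorem~\ref{thm:bijective} bounds a centre by realizing the dual trace space as a quotient of a universal module. This strategy comes from work on quiver Hecke algebras \cite{bhlw,svv}, where the universal module is a Weyl module. Here we use Kato's presentation of the homology of a Springer fibre \cite{kato}.
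\end{remark}

Section~\ref{sec:setup} collects the results that we quote. Theorem~\ref{thm:injective} is proved in Section~\ref{sec:injective}, and Theorem~\ref{thm:bijective} and Corollary~\ref{cor:types} are proved in Section~\ref{sec:trace}.

\section{Setup}
\label{sec:setup}

Let $R=\operatorname{Sym}(\fh^*)$, with augmentation ideal $R_+$. Let $\theta_x$, for $x\in W$, be the indecomposable projective functors on the principal block $\cO_0$ of the BGG category $\cO$. They are exact, and $\theta_{x^{-1}}$ is biadjoint to $\theta_x$. We identify their complexified split Grothendieck ring with $\C W$ in such a way that $\theta_s$ corresponds to $1-s$ for each simple reflection $s$. The classes $b_x$ of the functors $\theta_x$ then form a Kazhdan--Lusztig basis of $\C W$.

We write $\preceq$ for the two-sided Kazhdan--Lusztig preorder, normalized so that the identity is least. Thus every summand $\theta_z$ of $\theta_x\theta_y$ satisfies $x\preceq z$ and $y\preceq z$. Two-sided cells are stable under inversion. For a two-sided cell $\bd$, let $I_{\succeq\bd}$ and $I_{\succ\bd}$ be the ideals of $\C W$ spanned by the $b_x$ with $x\succeq\bd$ and $x\succ\bd$ respectively. The \emph{family} of $\bd$ is the set of irreducible constituents of $I_{\succeq\bd}/I_{\succ\bd}$. Let $\bO_\bd$ be the common value of $\spe$ on this family. We use the following facts.

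\begin{enumerate}[(W1)]
\item If $\chi$ is in the family of $\bd$, then $b_x$ acts nontrivially on $\chi$ for some $x\in\bd$. This follows from the semisimplicity of $\C W$.
\item Lusztig's invariant $a(\bd)$ is the dimension of a Springer fibre over $\bO_\bd$. Moreover, $\bd\preceq\bd'$ if and only if $\bO_{\bd'}\leq\bO_\bd$ (see \cite{lusztig-book,barbasch-vogan,geck}).
\item We have $\Spr(\chi)\leq\spe(\chi)$ for every $\chi$ (see \cite{geck-malle,geck}).
\item As a representation of $W$, the space $H$ is isomorphic to $\Ind_{W_L}^W\C$ \cite{lusztig-induction}. The constituents of $H^{2d}$ are exactly the $\chi$ with $\Spr(\chi)=\bO$, and the constituents in lower degrees satisfy $\Spr(\chi)>\bO$ \cite{borho-macpherson}.
\end{enumerate}

The algebra $R\rtimes W$ acts on the homology $H_\bullet(\cB_e)$, with $R$ acting by cap product with Chern classes. We need the following theorem of Kato.

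\begin{theorem}[{\cite[Section 3]{kato}}]
\label{thm:kato}
The action map $R\otimes H_{2d}(\cB_e)\to H_\bullet(\cB_e)$ is surjective. Its kernel is generated by the $\chi$-isotypic components of $R_+\otimes H_{2d}(\cB_e)$ for which $\Spr(\chi)\leq\bO$.
\end{theorem}

Kato's theorem applies to any total order refining the closure order. The form above is obtained by choosing one in which the orbits contained in $\overline{\bO}$ come first.

Now put $\cC=\cO_0^{\fp}$. Let $W^L$ be the set of shortest representatives of the cosets in $W_L\backslash W$, and let $w^L$ be its longest element. Let $\bc$ be the two-sided cell of $w^L$, and set
\[
\Gamma=W^L\cap\bc,\qquad a=a(\bc).
\]
Every $x\in W^L$ lies below $w^L$ in the right weak order, so $x\preceq\bc$, and $\Gamma$ is the right cell of $w^L$. The category $\cC$ is a highest weight category with duality. Its simple objects $L_x$ and their projective covers $P_x$ are indexed by $x\in W^L$. Projective functors preserve $\cC$. We have $\theta_xP_1\cong P_x$ for $x\in W^L$, and $\theta_xP_1=0$ for all other $x$. Let $\cQ\subset\cC$ be the full subcategory of objects that are both projective and injective. It is also preserved by projective functors. We use the following facts.

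\begin{enumerate}[(O1)]
\item The category $\cO_X$ is equivalent to category $\cO$ for the finite $W$-algebra of $e$ with trivial central character \cite{dodd-kremnizer}. This is in turn equivalent to an integral block $\cO_\mu$ of the BGG category $\cO$ whose singularity is of type $W_L$ (see \cite{losev,milicic-soergel,webster} and \cite[Section 9.2]{blpw}). In particular, $\cO_X$ is indecomposable.
\item The Yoneda algebra of $\cO_\mu$ is isomorphic to $\End(\bigoplus_x P_x)$ \cite[Theorem 1.1.3]{bgs}. Hence $Z$ is the centre of $\cC$.
\item The global dimension of $\cO_\mu$ is $2a$ \cite{coulembier-mazorchuk}.
\item The module $P_x$ is injective if and only if $x\in\Gamma$, and in that case its socle is $L_x$. Every simple submodule of a parabolic Verma module in $\cC$ is of the form $L_x$ with $x\in\Gamma$ \cite{irving}. Consequently every projective object of $\cC$ embeds in an object of $\cQ$.
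\item The algebra $B=\End(\bigoplus_{x\in\Gamma}P_x)$ is symmetric \cite{mazorchuk-stroppel}.
\end{enumerate}

The following lemma is well known to experts, and we include its short proof.

\begin{lemma}
\label{lem:functors}
Let $x\in W$.
\begin{enumerate}[(i)]
\item If $x\not\preceq\bc$, then $\theta_x$ vanishes on $\cC$.
\item If $x\in\bc$, then $\theta_xM\in\cQ$ for every $M\in\cC$, and $\theta_xL_y=0$ for every $y\in W^L\setminus\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y\in W^L$, the module $\theta_xP_y\cong\theta_x\theta_yP_1$ is a direct sum of modules $P_z$ with $z\in W^L$ and $x\preceq z\preceq\bc$. In case (i) there is no such $z$. Then the exact functor $\theta_x$ kills all projective objects, and so it kills $\cC$.

In case (ii) every such $z$ lies in $\Gamma$, so $\theta_x$ sends projective objects to $\cQ$. Applying $\theta_x$ to a finite projective resolution of $M$ gives an exact sequence
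\[
0\to Q_n\to\cdots\to Q_0\to\theta_xM\to 0
\]
with all $Q_i\in\cQ$. The $Q_i$ are injective, so the sequence splits from the left, and $\theta_xM$ is a summand of $Q_0$. Finally, let $y\notin\Gamma$ and let $P$ be projective. Then $\Hom(P,\theta_xL_y)\cong\Hom(\theta_{x^{-1}}P,L_y)$, which is zero because $\theta_{x^{-1}}P\in\cQ$. Hence $\theta_xL_y=0$.
\end{proof}

Let $K$ be the complexified Grothendieck group of $\cC$, with $W$ acting through projective functors. Let $K'\subset K$ be the submodule with basis $\{[P_x]\mid x\in\Gamma\}$.

\begin{lemma}
\label{lem:cell}
We have $\bO\leq\bO_\bc$, with equality if Condition~\ref{cond:top} holds. Whenever $\bO=\bO_\bc$, the representation $K'$ embeds in $H^{2d}$, and all of its constituents $\chi$ satisfy $\spe(\chi)=\bO$.
\end{lemma}

\begin{proof}
The vector $[P_1]$ generates $K$. It is fixed by $W_L$, because $\theta_sP_1=0$ for every simple reflection $s\in W_L$. Comparing dimensions and using (W4), we obtain $K\cong\Ind_{W_L}^W\C\cong H$.

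The map $u\mapsto u[P_1]$ sends $I_{\succeq\bc}$ onto $K'$ and kills $I_{\succ\bc}$. Hence every constituent $\chi$ of $K'$ lies in the family of $\bc$. By (W3) and (W4),
\[
\bO\leq\Spr(\chi)\leq\spe(\chi)=\bO_\bc.
\]
Since $K'\neq0$, this proves $\bO\leq\bO_\bc$. If equality holds, then $\Spr(\chi)=\spe(\chi)=\bO$ for all these $\chi$, and so $K'$ embeds in $H^{2d}$ by (W4).

Suppose that Condition~\ref{cond:top} holds. Choose a constituent $\chi$ of $H^{2d}$, and let $\bd$ be the cell of its family, so that $\bO_\bd=\bO$. Since $\chi$ occurs in $K$, fact (W1) and Lemma~\ref{lem:functors}(i) give $\bd\preceq\bc$. Therefore $\bO_\bc\leq\bO$ by (W2).
\end{proof}

\begin{proposition}
\label{prop:bounds}
\mbox{}
\begin{enumerate}[(i)]
\item If Condition~\ref{cond:top} fails, then $\dim Z^{2d}<\dim H^{2d}$.
\item If Condition~\ref{cond:top} holds, then $\gamma$ is injective.
\item If Conditions~\ref{cond:top} and~\ref{cond:relations} hold, then $\dim Z\leq\dim H$.
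\end{enumerate}
\end{proposition}

Parts (i) and (ii) give Theorem~\ref{thm:injective}, and parts (ii) and (iii) give Theorem~\ref{thm:bijective}. It therefore remains to prove the proposition.

\section{Proof of the criterion for injectivity}
\label{sec:injective}

Both directions of the criterion are decided in degree $2d$. We begin with an upper bound for the centre.

\begin{lemma}
\label{lem:top}
We have $Z^i=0$ for $i>2a$, and $\dim Z^{2a}\leq|\Gamma|$.
\end{lemma}

\begin{proof}
By (O1) and (O3), the algebra $E$ vanishes in degrees above $2a$. Its radical is $E^{>0}$, which therefore annihilates $E^{2a}$. Use (O2) to regard $z\in Z^{2a}$ as a natural endomorphism of the identity functor of $\cC$. Then $z$ kills the radical of each $P_x$, so its component at $P_x$ is induced by a map $L_x\to P_x$. These components determine $z$. By (O4), the space $\Hom(L_x,P_x)$ is one-dimensional for $x\in\Gamma$ and zero otherwise.
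\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bounds}(i)]
By Lemma~\ref{lem:cell} there are two cases. If $\bO<\bO_\bc$, then $a<d$ by (W2). Hence $Z^{2d}=0$, whereas $H^{2d}\neq0$.

If $\bO=\bO_\bc$, then $a=d$. Choose $\chi$ with $\Spr(\chi)=\bO$ and $\spe(\chi)\neq\bO$. It occurs in $H^{2d}$ by (W4). By Lemma~\ref{lem:cell}, the representation $K'$ embeds in $H^{2d}$ and does not contain $\chi$. Hence
\[
\dim Z^{2d}\leq|\Gamma|=\dim K'<\dim H^{2d}.\qedhere
\]
\end{proof}

For the converse we use characteristic cycles. An object $N$ of $\cO_X$ that is supported on $\cB_e$ has a characteristic cycle $\CC(N)$. This is a linear combination of the irreducible components of $\cB_e$, and these components form a basis of $H_{2d}(\cB_e)$.

\begin{lemma}
\label{lem:cycle}
Let $u\in H^{2d}$ satisfy $\gamma(u)=0$. Then $\langle u,\CC(N)\rangle=0$ for every simple object $N$ of $\cO_X$ that is supported on $\cB_e$.
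\end{lemma}

\begin{proof}
Let $\Bbbk$ be the field of Laurent series over which the quantization is linear, and work in the classical topology. The Hochschild class construction gives a morphism
\[
\tau\colon R\mathcal{H}om(N,N)\to\Bbbk_X[2d]
\]
in the derived category of sheaves on $X$. On cohomology with supports in $\cB_e$, it sends $\id_N$ to
\[
\CC(N)\in H^{2d}_{\cB_e}(X;\Bbbk)\cong H_{2d}(\cB_e;\Bbbk)
\]
(see \cite{kashiwara-schapira} and \cite[Section 6.2]{bpw}). Like any morphism of complexes of sheaves, $\tau$ induces an $H$-linear map on cohomology with supports. The element $\gamma(u)$ acts on $N$ as $u\cup\id_N$, so this class vanishes. The source of $\tau$ is supported on $\cB_e$, so the class also vanishes in cohomology with supports in $\cB_e$. Applying $\tau$ gives $u\cup\CC(N)=0$ in $H^{4d}_{\cB_e}(X;\Bbbk)\cong H_0(\cB_e;\Bbbk)$. The degree of this class is $\langle u,\CC(N)\rangle$.
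\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bounds}(ii)]
The orbit $\bO$ is special. Losev and Ostrik \cite[Section 7]{losev-ostrik} count the finite-dimensional simple modules with trivial central character over its finite $W$-algebra. Their number is the dimension of the largest subrepresentation of $H^{2d}$ whose constituents all satisfy $\spe(\chi)=\bO$. Under Condition~\ref{cond:top}, this number is $\dim H^{2d}$.

By (O1), these modules correspond to pairwise non-isomorphic simple objects of $\cO_X$ supported on $\cB_e$. The characteristic cycle map is injective on the Grothendieck group of $\cO_X$ \cite[Theorem 6.5]{blpw}. Hence the cycles of these objects form a basis of $H_{2d}(\cB_e)$, and Lemma~\ref{lem:cycle} shows that $\gamma$ is injective on $H^{2d}$.

Now let $u\in H$ be nonzero and homogeneous. By the surjectivity in Theorem~\ref{thm:kato}, there are a homogeneous $p\in R$ and a class $v\in H_{2d}(\cB_e)$ with $\langle u,p\cap v\rangle\neq0$. Then $pu$ is a nonzero element of $H^{2d}$. So $\gamma(pu)\neq0$, and therefore $\gamma(u)\neq0$.
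\end{proof}

\begin{example}
\label{ex:symplectic}
Let $\fg=\mathfrak{sp}_{2n}$ with $n\geq2$, and let $\fl=\C\oplus\mathfrak{sp}_{2n-2}$. Then $e$ has Jordan type $(2n-2,1,1)$, so $d=2$ and $X$ is a fourfold. By (W4) we have $\dim H=2n$, and hence $\dim H^2\leq2n-2$.

The set $W^L$ consists of the $2n$ initial subwords of $s_1\cdots s_{n-1}s_ns_{n-1}\cdots s_1$. Each of these has a unique reduced expression, so $\Gamma=W^L\setminus\{1\}$ and $a=1$. The $2n-1$ maps $P_x\to L_x\to P_x$ with $x\in\Gamma$ are linearly independent nilpotent elements of $Z$. We have $Z^0=\C$ by indecomposability, and $Z^1=0$ because simple objects of $\cO_\mu$ have no self-extensions. Lemma~\ref{lem:top} now gives
\[
Z\cong\C[z_1,\dots,z_{2n-1}]/(z_1,\dots,z_{2n-1})^2,\qquad \deg z_i=2.
\]
So $\gamma$ is not surjective in degree $2$ and not injective in degree $4$. The radical of $Z$ has square zero. The radical of $H$ does not, since an ample class on the projective surface $\cB_e$ has nonzero square.
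\end{example}

\section{Computation of the trace}
\label{sec:trace}

The aim of this section is to prove Proposition~\ref{prop:bounds}(iii). The \emph{trace} $\Tr(\mathcal{A})$ of a $\C$-linear additive category $\mathcal{A}$ is the direct sum of its endomorphism spaces, modulo the relations $[\phi\psi]=[\psi\phi]$. The class of a block triangular endomorphism is the sum of the classes of its diagonal blocks. Set
\[
T=\Tr(\cQ)\cong B/[B,B].
\]

\begin{lemma}
\label{lem:dual}
We have $\dim Z\leq\dim T$.
\end{lemma}

\begin{proof}
By (O4), an element of the centre of $\cC$ that vanishes on $\cQ$ vanishes on all projective objects, and is therefore zero. So $Z$ embeds in the centre of $B$. By (O5), the centre of $B$ is dual to $B/[B,B]$.
\end{proof}

Let $\cS$ be the monoidal category of Soergel bimodules over $R$, with morphisms of all degrees allowed. By \cite{soergel,soergel-bimodules}, it acts on $\cO_0$ by projective functors. The ideal $R_+$ acts by nilpotent endomorphisms of the identity functor. Moreover, every endomorphism of an indecomposable projective object of $\cO_0$ is obtained by evaluating an endomorphism in $\cS$ on the dominant Verma module. The module $P_x$ is a quotient of its projective cover in $\cO_0$, and its endomorphisms lift to that cover. Hence every endomorphism of $P_x\cong\theta_xP_1$ has the form $\eta_{P_1}$, for some $\eta\in\End(\theta_x)$ that comes from $\cS$.

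The algebra $\Tr(\cS)$ acts on $T$ by the rule
\[
[\eta]\cdot[\phi]=[\eta_Q\circ\theta(\phi)],\qquad \eta\in\End(\theta),\quad\phi\in\End(Q).
\]
Elias and Lauda \cite{elias-lauda} identify $\Tr(\cS)$ with $R\rtimes W$. Here $R$ is the endomorphism ring of the unit object, and $\C W$ is spanned by the classes of identity morphisms. The algebra $R\rtimes W$ has an anti-automorphism that inverts $W$ and an automorphism that twists by the sign character, and both fix $R$. So we may regard $T$ as a left $R\rtimes W$-module on which $\theta_x$ acts as $b_x$. The map $K'\to T$ given by $[Q]\mapsto[\id_Q]$ is then $W$-equivariant.

The next lemma lets us compute in $T$ with arbitrary objects of $\cC$. For $x\in\bc$, $\eta\in\End(\theta_x)$, $M\in\cC$ and $\phi\in\End(M)$, define
\[
t_\eta(M,\phi)=[\eta_M\circ\theta_x(\phi)]\in T.
\]
This makes sense because $\theta_xM\in\cQ$, by Lemma~\ref{lem:functors}(ii).

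\begin{lemma}
\label{lem:additive}
Let $M'\subset M$ be a $\phi$-stable submodule, and let $\phi'$ and $\phi''$ be the induced endomorphisms of $M'$ and $M''=M/M'$. Then
\[
t_\eta(M,\phi)=t_\eta(M',\phi')+t_\eta(M'',\phi'').
\]
\end{lemma}

\begin{proof}
The sequence $0\to\theta_xM'\to\theta_xM\to\theta_xM''\to0$ is exact and its terms lie in $\cQ$, so it splits. Since $\eta$ is natural, $\eta_M\circ\theta_x(\phi)$ is block triangular with respect to any splitting. Its diagonal blocks are $\eta_{M'}\circ\theta_x(\phi')$ and $\eta_{M''}\circ\theta_x(\phi'')$.
\end{proof}

We use additivity twice, first to find generators of $T$ and then to find relations.

\begin{lemma}
\label{lem:generators}
The action map $R\otimes K'\to T$ is surjective.
\end{lemma}

\begin{proof}
The image is the $R\rtimes W$-submodule generated by the image of $K'$. The space $T$ is spanned by classes of endomorphisms of the modules $P_x$ with $x\in\Gamma$. Write such an endomorphism as $\eta_{P_1}$, where $\eta\in\End(\theta_x)$ comes from $\cS$.

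By Lemma~\ref{lem:additive}, the assignment $[M]\mapsto t_\eta(M,\id_M)$ defines a linear map $K\to T$. By Lemma~\ref{lem:functors}(ii), this map kills $[L_y]$ for every $y\notin\Gamma$. The Cartan matrix of $\cC$ is symmetric and positive definite by BGG reciprocity. Its principal submatrix indexed by $\Gamma$ is therefore invertible. So there are scalars $c_y$ such that
\[
[P_1]-\sum_{y\in\Gamma}c_y[P_y]\in\operatorname{span}\{[L_z]\mid z\notin\Gamma\}.
\]
It follows that
\[
[\eta_{P_1}]=\sum_{y\in\Gamma}c_y[\eta_{P_y}]=[\eta]\cdot\sum_{y\in\Gamma}c_y[\id_{P_y}].
\]
Since $[\eta]\in\Tr(\cS)$, the right hand side lies in the required submodule.
\end{proof}

\begin{lemma}
\label{lem:relations}
Every irreducible constituent $\chi$ of the $W$-module $R_+T$ satisfies $\spe(\chi)>\bO_\bc$.
\end{lemma}

\begin{proof}
The ideal $R_+$ acts by central nilpotent endomorphisms, so $R_+T$ is spanned by classes of nilpotent endomorphisms $\phi$ of objects $Q\in\cQ$. Let $x\in\bc$. Apply Lemma~\ref{lem:additive}, with $\eta=\id$, to the filtration of $Q$ by the kernels of the powers of $\phi$. Since $\phi$ induces zero on the successive quotients, we obtain
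\[
b_x\cdot[\phi]=t_{\id}(Q,\phi)=0.
\]
If $x\not\preceq\bc$, then $b_x$ kills all of $T$ by Lemma~\ref{lem:functors}(i). So $b_x$ kills $R_+T$ unless $x\prec\bc$. By (W1), the representation $\chi$ lies in the family of a cell $\bd\prec\bc$. The claim follows from (W2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bounds}(iii)]
Put $V=H_{2d}(\cB_e)$. By Lemma~\ref{lem:cell} we have $\bO_\bc=\bO$, and $K'$ embeds in $H^{2d}$. Representations of $W$ are semisimple and self-dual, so there is a $W$-equivariant surjection $V\to K'$. By Lemma~\ref{lem:generators}, it induces a surjection of $R\rtimes W$-modules
\[
\pi\colon R\otimes V\to T.
\]
Let $J\subset R_+\otimes V$ be the kernel of the surjection $R\otimes V\to H_\bullet(\cB_e)$ of Theorem~\ref{thm:kato}. We claim that $\pi(J)=0$.

Choose a graded $W$-stable complement $J_0$ to $R_+J$ in $J$. It generates $J$ over $R$, and
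\[
J_0\cong J/R_+J\cong\Tor_1^R(\C,H_\bullet(\cB_e)).
\]
The Koszul complex exhibits this Tor group as a subquotient of $\fh^*\otimes H_\bullet(\cB_e)$. Hence by (W4), every constituent $\chi$ of $J_0$ occurs in $\fh\otimes\Ind_{W_L}^W\C$. The description of $J$ in Theorem~\ref{thm:kato} shows that it also satisfies $\Spr(\chi)\leq\bO$.

Suppose that some $\chi$ occurs in $\pi(J_0)\subset R_+T$. Then Lemma~\ref{lem:relations} gives
\[
\Spr(\chi)\leq\bO<\spe(\chi).
\]
Condition~\ref{cond:top} excludes equality on the left, and Condition~\ref{cond:relations} excludes strict inequality. So $\pi(J_0)=0$, which proves the claim. Thus $T$ is a quotient of $H_\bullet(\cB_e)$, and Lemma~\ref{lem:dual} gives $\dim Z\leq\dim T\leq\dim H$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:types}]
We use the tables in \cite[Chapter 13]{carter}. Each of the following orbits is non-special and contains a principal nilpotent element of a Levi subalgebra:
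\begin{itemize}
\item the minimal orbit in types $B_n$ and $C_n$ with $n\geq2$, and in types $F_4$ and $G_2$;
\item the orbit of Jordan type $(3,2,2,1^{2n-7})$ in type $D_n$ with $n\geq4$;
\item the orbit $3A_1$ in types $E_6$ and $E_8$, and the orbit $(3A_1)'$ in type $E_7$.
\end{itemize}
In each case $\cO_X$ is indecomposable by (O1), and $\gamma$ is not injective by Theorem~\ref{thm:injective}. This proves (i).

In types $A$, $G_2$ and $E_6$, the orbit $\spe(\chi)$ is the least special orbit whose closure contains $\Spr(\chi)$, for every $\chi$. If $\bO$ is special, then $\Spr(\chi)\leq\bO$ therefore implies $\spe(\chi)\leq\bO$. So both conditions hold, and Theorem~\ref{thm:bijective} applies. If $\bO$ is not special, then Theorem~\ref{thm:injective} shows that $\gamma$ is not injective. This proves (ii).
\end{proof}

\end{document}
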